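\documentclass{amsart}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CalC}{\mathcal C}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Az}{\mathrm{Az}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\End}{\mathrm{End}}
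\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\Te}{\operatorname{Te}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\begin{document}

\title{Planar Quantum Cellular Automata and Galois Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unitary quantum cellular automata (QCA) on the plane are stably circuits. For algebraic QCA over a field $\FF$, a classification was known only on the line. We prove that planar QCA over any field, modulo stabilization and circuits, are classified by the Galois cohomology group $H^3(\FF,\Gm)$. This computes the first negative $K$-group of Azumaya algebras over a field and completes the list of homotopy groups of the QCA space of the plane. In particular, every planar QCA over $\CC$, unitary or not, is stably a circuit, while over $\CC(t_1,t_2,t_3)$ there are classes of every finite order. In each dimension $d\geq 2$ we attach QCA to the classes in $H^{d+1}(\FF,\Gm)$, and we prove that this embeds $H^4(\FF,\Gm)$ in the group of three-dimensional QCA.
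\end{abstract}

\maketitle

\renewcommand\contentsname{Table of Contents}
\tableofcontents

\section{Introduction}

\subsection{Cellular Automata and the Brauer Group}
Every automorphism of a matrix algebra is inner. A quantum cellular automaton (QCA) is an automorphism of an infinite tensor product of matrix algebras, one for each point of $\ZZ^d$, that moves operators by a bounded distance. The role of inner automorphisms is now played by circuits, which consist of finitely many layers of inner automorphisms of bounded blocks. The basic problem is to describe the group
\[
Q_d(\FF)=\CQ(\ZZ^d;\FF)/\CalC(\ZZ^d;\FF)
\]
of QCA modulo circuits, where idle matrix algebras may be added freely.

For unitary QCA this problem comes from physics. Ji and Yang \cite{JY1} formulated it over an arbitrary field $\FF$. They showed that the groups $Q_d(\FF)$ continue the $K$-theory of Azumaya algebras into negative degrees, with $Q_d(\FF)$ in degree $1-d$. In \cite{JY2} the same groups are the coefficients of the obstruction classes for linearizing QCA representations. Here is what is known in the lowest dimensions.\\

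\noindent\textbf{The Line.} A QCA on $\ZZ$ carries a central simple algebra across the origin. The degree of this algebra gives the index of \cite{GNVW}, and its Brauer class gives a second invariant, which depends on the arithmetic of $\FF$.

\begin{theorem}[{\cite[Theorem A]{JY1}}]
For every field, $Q_1(\FF)\cong K_0(\Az(\FF))\cong\QQ_{>0}\oplus\Br(\FF)$.
\end{theorem}

\noindent\textbf{The Plane.} Freedman and Hastings \cite{FH} showed that every unitary planar QCA is stably a circuit composed with shifts. With the stabilization of \cite{JY1}, shifts of the plane are circuits too. Their argument splits finite-dimensional $C^*$-algebras into simple summands. Over a field the corresponding algebras need not be semisimple, and $Q_2(\FF)$ is left undetermined in \cite[Table 1]{JY2} even for $\FF=\CC$.

\begin{question*}[Planar classification]
Is every planar QCA over a field stably a circuit? If not, what is $Q_2(\FF)$?
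\end{question*}

\subsection{Galois Cohomology and Classification}
Let $\FF^s$ be a separable closure of $\FF$ and $\Gamma=\Gal(\FF^s/\FF)$. We write $H^j(\FF,\Gm)$ for the continuous cohomology $H^j(\Gamma,(\FF^s)^\times)$, so that $\Br(\FF)=H^2(\FF,\Gm)$.\\

\noindent\textbf{Classification.} Our main theorem answers the question for all fields.

\begin{introthm}\label{thm:main}
For every field $\FF$ there is an isomorphism
\[
Q_2(\FF)\;\cong\;H^3(\FF,\Gm).
\]
Every class is represented by a translation-invariant QCA of spread at most $2$.
\end{introthm}

In particular $Q_2(\FF)$ is a torsion group. Table~\ref{table} lists the resulting homotopy groups of the QCA space $\mathbf Q(\ZZ^2;\FF)$ of \cite{JY1}. In characteristic zero they consist of the Galois cohomology of the roots of unity $\mu_\infty$, the index group $\QQ_{>0}$, and rational vector spaces.

\begin{table}[ht]
\centering
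\caption{The QCA space of the plane. The rows $i\geq1$ are from \cite[Table 1]{JY2}.}\label{table}
\begin{tabular}{lll}
\toprule
$i$ & $\pi_i\mathbf Q(\ZZ^2;\FF)$ & Torsion, if $\operatorname{char}\FF=0$\\
\midrule
$0$ & $H^3(\FF,\Gm)$ & $H^3(\FF,\mu_\infty)$\\
$1$ & $\QQ_{>0}\oplus\Br(\FF)$ & $H^2(\FF,\mu_\infty)$\\
$2$ & $\FF^\times\otimes\QQ/\ZZ$ & $H^1(\FF,\mu_\infty)$\\
$3$ & $\mu(\FF)\oplus(K_2(\FF)\otimes\QQ)$ & $H^0(\FF,\mu_\infty)$\\
$\geq4$ & rational vector spaces & $0$\\
\bottomrule
\end{tabular}
\end{table}

\begin{introcor}\label{cor:fields}
Every planar QCA is stably a circuit if $\FF$ is separably closed, real closed, finite, local or global. On the other hand, $Q_2\bigl(\CC((t_1))((t_2))((t_3))\bigr)\cong\QQ/\ZZ$, and $Q_2(\CC(t_1,t_2,t_3))$ has elements of every finite order.
\end{introcor}

For $\FF=\CC$ this says that the space $K(\mathbf C(\ZZ^2;\CC))$ of \cite{JY1} is simply connected. That is the hypothesis under which \cite[Section 1.2]{JY2} splits $\mathbf Q(\ZZ^2;\CC)$ into Eilenberg--MacLane spaces as an $\mathbb E_\infty$-space. Also, the degree-one obstruction class of \cite{JY2} vanishes for every planar QCA representation over the fields in the first sentence of the corollary.\\

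\noindent\textbf{Cutting and Linearization.} A planar QCA carries an algebra, spread out along a line, across that line. The QCA is stably a circuit exactly when this boundary algebra can stably be cut into a left and a right tensor factor. The first step toward Theorem~\ref{thm:main} is to show that geometrically it always can.

\begin{introthm}\label{thm:closed}
If $\FF$ is separably closed, then $Q_2(\FF)=0$.
\end{introthm}

The proof, in Section~\ref{sec:closed}, replaces simple summands by simple quotients, and it handles inseparability by showing that a scheme of cuts has a smooth point. It follows that over $\FF^s$ the boundary algebra is stably an ordinary spin chain, on which $\Gamma$ acts by semilinear QCA. Classifying planar QCA thus becomes the linearization problem of \cite{JY2} for the Galois group. In Section~\ref{sec:teich} we show that this problem has a single obstruction, in $H^3(\FF,\Gm)$.\\

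\noindent\textbf{Higher Dimensions.} The construction that realizes all classes works in every dimension. It is given in Section~\ref{sec:construction}.

\begin{introthm}\label{thm:higher}
For every field and every $d\geq2$ there is a homomorphism
\[
\cl_d\colon H^{d+1}(\FF,\Gm)\longrightarrow Q_d(\FF).
\]
The classes in its image are represented by translation-invariant QCA of spread at most $2$, and each vanishes over a finite Galois extension. The map $\cl_2$ is bijective, and $\cl_3$ is injective.
\end{introthm}

We do not determine $Q_3(\FF)$, and we prove nothing about the kernel of $\cl_d$ for $d\geq4$.\\

Several ingredients come from earlier work. Boundary algebras and the pumping construction are due to Haah \cite{Haah} in the unitary case; see also \cite{FH,Lud}, and \cite{KLH} for the triviality of fermionic planar QCA. Our invariant is Teichm\"uller's cocycle \cite{Teich,EM2} for an infinite-dimensional algebra. It is also a semilinear form of the anomaly of Else and Nayak \cite{EN}, and the proof for $\cl_3$ follows the two-step truncation of \cite{KS,KX}. We remove a vanishing obstruction by adding a regular representation, as in the Packer--Raeburn trick \cite{PR} and in the classification of unitary symmetries of spin chains \cite{BDDC,SeSh}. The diagonal circuits of Section~\ref{sec:construction} are Galois-twisted versions of those in \cite{CGLW}.

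The closest analogue of Theorem~\ref{thm:main} is the theorem of Sanford and Snyder \cite{SaSn} that invertible fusion categories over a field are classified by $H^3(\FF,\Gm)$. D\'ecoppet and Sanford \cite{DS} attach Witt classes of braided fusion categories to $H^4(\FF,\Gm)$. Our results therefore agree with the relation between QCA and tensor categories proposed in \cite{JY1}, although no tensor categories enter the proofs.

\section{QCA and Invertible Nets}\label{sec:nets}

\subsection{QCA and Circuits}
Algebras are unital, and subalgebras share the unit. Central simple algebras may be infinite-dimensional. Tensor products and tensor factors of central simple algebras are central simple. We write $\Ad(u)$ for $x\mapsto uxu^{-1}$.

\begin{lemma}\label{lem:csa}
Let $P$ be a central simple algebra and $W$ any algebra.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item The ideals of $P\otimes W$, and the subalgebras containing $P$, have the form $P\otimes W_0$ with $W_0\subset W$.
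\item A unit of $P\otimes W$ that normalizes $P$ is a product of a unit of $P$ and a unit of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $P$ is a simple $P$-bimodule whose endomorphisms are scalars. For (b), write the unit as $c=\sum p_i\otimes w_i$, with the $w_i$ independent and $p_1\neq0$. Then $p_1x=(cxc^{-1})p_1$ for $x\in P$. So $p_1P=Pp_1$ is a nonzero ideal, and $p_1$ is a unit. The element $p_1^{-1}c$ commutes with $P$, so it lies in $W$.
\end{proof}

Give $\ZZ^d$ the $\ell^\infty$-metric, and let $I^{+\ell}$ be the $\ell$-neighborhood of a subset $I$.

\begin{defn}[\cite{JY1}]
A \emph{spin system} on $\ZZ^d$ is an algebra $M=\bigotimes_x\Mat_{q_x}(\FF)$, for any positive integers $q_x$. For $d=1$ we call it a \emph{spin chain}. We write $M_I$ for the subalgebra supported in $I$. A \emph{QCA} is an automorphism $\alpha$ with $\alpha(M_I)\subset M_{I^{+\ell}}$ for all $I$ and some $\ell$; the least such $\ell$ is its \emph{spread}. A \emph{circuit} is a finite product of layers, each a tensor product of automorphisms of disjoint blocks of bounded diameter. The group $\CQ(\ZZ^d;\FF)$ is the colimit of the groups of QCA under \emph{stabilization} $\alpha\mapsto\alpha\otimes\id$, and $\CalC(\ZZ^d;\FF)$ is the subgroup represented by circuits.
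\end{defn}

An element is supported in $I$ exactly when it commutes with all sites outside $I$. Hence $\alpha^{-1}$ has the same spread as $\alpha$. We use two facts from \cite[Corollary C and Lemma 4.5]{JY1}; see also \cite[Section 2.1 and Appendix A]{JY2}.

\begin{prop}\label{prop:JY}
For $d\geq1$, the group $\CalC(\ZZ^d;\FF)$ is the commutator subgroup of $\CQ(\ZZ^d;\FF)$. It contains every QCA that is the identity outside a coordinate half-space.
\end{prop}

\subsection{Invertible Nets}

\begin{defn}
A \emph{net} on $\ZZ^m$ is an algebra $A$ with finite-dimensional subalgebras $A_I$, for finite $I\subset\ZZ^m$, that increase with $I$ and exhaust $A$. Tensor products are given by $(A\otimes B)_I=A_I\otimes B_I$. An isomorphism $\phi\colon A\to A'$ is \emph{local} if $\phi(A_I)\subset A'_{I^{+\ell}}$ and $\phi^{-1}(A'_I)\subset A_{I^{+\ell}}$ for some $\ell$ and all $I$. A net $A$ is \emph{invertible} if $A\otimes B$ is locally isomorphic to a spin system for some net $B$. Two invertible nets are equivalent if they become locally isomorphic after each is tensored with a spin system. The classes $[A]$ form an abelian group $\Br_m(\FF)$.
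\end{defn}

From now on $\cong$ between nets means local isomorphism. Given an invertible net, we identify $A\otimes B$ with a spin system $M$. Up to local isomorphism we may take $A_I=A\cap M_I$ and $B_I=B\cap M_I$, and we use this notation for infinite $I$ too. Then $A$ and $B$ are central simple and are each other's commutants. For some $\ell\geq1$,
\begin{equation}\label{eq:local}
M_x\subset A_{x^{+\ell}}B_{x^{+\ell}}\qquad\text{for all }x.
\end{equation}
Conversely, a factorization $M=A\otimes B$ that satisfies \eqref{eq:local} makes $A$ and $B$ invertible nets.

\begin{prop}\label{prop:bd}
For $d\geq2$ there is an isomorphism $\bd\colon Q_d(\FF)\to\Br_{d-1}(\FF)$, compatible with extension of scalars.
\end{prop}

\begin{proof}
Write $M_{\leq n}$ for the algebra of the half-space $x_d\leq n$. Consider subalgebras of the form $P=\alpha(M_{\leq n})$, with $\alpha$ a QCA, and write $P^c$ for the commutant. If $P\subset P'$, then $P'\ominus P:=P'\cap P^c$ is supported in a slab, so it is a net on $\ZZ^{d-1}$. For $P\subset P'\subset P''$, multiplication gives
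\begin{equation}\label{eq:ominus}
(P'\ominus P)\otimes(P''\ominus P')\cong P''\ominus P .
\end{equation}
Indeed, an element $z$ of the right side is a sum $\sum y_iy_i'$ with $y_i\in P'$ and $y'_i\in P'^c$ supported near $z$. We may take the $y_i$ independent, and likewise the $y_i'$. Since $z$ commutes with $P$ and with $P''^c$, each $y_i$ commutes with $P$ and each $y_i'$ with $P''^c$.

By \eqref{eq:ominus}, the net $\alpha(M_{\leq0})\ominus M_{\leq-n}$ is invertible for large $n$. Let $\bd(\alpha)$ be its class. It is unchanged if we increase $n$, replace $M_{\leq0}$ by another $M_{\leq j}$, or stabilize $\alpha$. For $n'\gg n\gg0$,
\[
\alpha\beta(M_{\leq0})\ominus M_{\leq-n'}\cong
\alpha\bigl(\beta(M_{\leq0})\ominus M_{\leq-n}\bigr)\otimes\bigl(\alpha(M_{\leq-n})\ominus M_{\leq-n'}\bigr).
\]
So $\bd$ is a homomorphism, and it factors through $Q_d(\FF)$ by Proposition~\ref{prop:JY}.

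For surjectivity, stack copies of a spin system $A\otimes B$ in the direction $x_d$. The \emph{pump} of $A$ is the QCA that moves each copy of $A$ up one layer and fixes each copy of $B$. Its image under $\bd$ is $[A]$.

For injectivity, suppose that $\bd(\alpha)=0$, and put $A=\alpha(M_{\leq0})\ominus M_{\leq-n}$. Then $A\otimes M'\cong M''$ for some spin systems on $\ZZ^{d-1}$. Let $M^0=M_{\leq0}\ominus M_{\leq-n}$. Let $\sigma$ shift a stack of copies of $M'\otimes M^0$ up one layer and a stack of copies of $M''$ down one layer. It acts separately on $x_1\geq0$ and $x_1<0$, so its class is zero by Proposition~\ref{prop:JY}. Put $\alpha'=\alpha\otimes\sigma$, acting on a spin system $\widetilde M$. The local isomorphism $A\otimes M'\otimes M^0\cong M^0\otimes M''$ gives an isomorphism
\[
\theta\colon\alpha'(\widetilde M_{\leq0})\longrightarrow\widetilde M_{\leq0}
\]
of finite spread that is the identity far below the hyperplane. Let $\beta$ be $\theta\alpha'$ on $\widetilde M_{\leq0}$ and the identity on $\widetilde M_{>0}$. Then $\beta$ is supported in a lower half-space and $\alpha'\beta^{-1}$ in an upper one. Both classes vanish, hence so does that of $\alpha$.
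\end{proof}

\subsection{Cuts}
In this subsection all nets are on $\ZZ$.

\begin{defn}
A \emph{cut} of an invertible net $A$ is a factorization $A=L\otimes R$ into commuting subalgebras, with $L\subset A_{\leq n}$ and $R\subset A_{\geq-n}$ for some $n$.
\end{defn}

The algebras $L$ and $R$ are each other's commutants in $A$. So $L\supset A_{<-n}$ and $R\supset A_{>n}$, and we often denote the cut by $L$ alone.

\begin{lemma}\label{lem:swindle}
An invertible net that has a cut is zero in $\Br_1(\FF)$.
\end{lemma}

\begin{proof}
For all but finitely many $x$, the algebra $A_{x^{+\ell}}$ in \eqref{eq:local} lies in $L$ or in $R$. So after enlarging $\ell$ we have $M\cong L\otimes R\otimes B$ and $A\cong L\otimes R$. The commutant of $L$ in $M$ contains $M_{>n}$. By Lemma~\ref{lem:csa}(a) it is $L^*\otimes M_{>n}$ for some $L^*$, and $M_{\leq n}\cong L\otimes L^*$.

Let a subscript $j$ denote translation by $-j$. Each site meets only finitely many of the $(M_{\leq n})_j$ with $j\geq0$, so their tensor product is a spin chain. Moving every $L^*_j$ to $L^*_{j-1}$ gives
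\[
L\otimes\bigotimes_{j\geq1}(L_j\otimes L^*_j)\cong\bigotimes_{j\geq0}(L_j\otimes L^*_j).
\]
Hence $[L]=0$, and likewise $[R]=0$.
\end{proof}

We also need the index of \cite{GNVW} for semilinear automorphisms, that is, ring automorphisms that preserve the scalars but may act on them nontrivially.

\begin{lemma}\label{lem:index}
Let $N$ be a spin chain over a field. There is a homomorphism $\ind$ from its semilinear automorphisms of finite spread to $\QQ_{>0}$, unchanged by stabilization, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item Inner automorphisms, and automorphisms that preserve a cut, have index $1$.
\item If $\ind(\Theta)=1$ and $L$ is a cut, then after a finite separable extension of scalars there is a unit $u$ with $u\,\Theta(L)\,u^{-1}=L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two cuts $L_1,L_2$ lie in a third cut $L_3$. By Lemma~\ref{lem:csa}(a), $L_3=L_i\otimes D_i$, where $D_i$ is central simple and finite-dimensional. The ratio $[L_1:L_2]=\deg D_1/\deg D_2$ does not depend on $L_3$. It satisfies $[L_1:L_2][L_2:L_3]=[L_1:L_3]$ for any three cuts, and it is preserved by $\Theta$. So $\ind(\Theta)=[L:\Theta L]$ is independent of $L$ and multiplicative. Part (a) follows, since an inner automorphism preserves $N_{\leq b}$ for large $b$.

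For (b), choose $a\ll0\ll b$. Then $L=N_{\leq a}\otimes E$ and $\Theta L=N_{\leq a}\otimes E'$, with $E$ and $E'$ central simple subalgebras of $N_{(a,b]}$ of equal degree. A finite separable extension splits both, and the Skolem--Noether theorem then conjugates one to the other.
\end{proof}

\section{Planar QCA over a Separably Closed Field}\label{sec:closed}

In this section we prove Theorem~\ref{thm:closed}. It rests on two lemmas. A bar denotes extension of scalars to an algebraic closure.

\begin{lemma}\label{lem:quotient}
If $\FF$ is algebraically closed, then $\Br_1(\FF)=0$.
\end{lemma}

\begin{lemma}\label{lem:smooth}
Let $\FF$ be separably closed, and let $M=A\otimes B$ be a factorization of a spin chain into invertible nets. If $\bar A$ and $\bar B$ have cuts, then $A$ has a cut.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $M=A\otimes B$. By Lemma~\ref{lem:quotient}, after tensoring $A$ and $B$ with spin chains we may assume that $\bar A$ and $\bar B$ are locally isomorphic to spin chains. Then they have cuts. Lemmas~\ref{lem:smooth} and~\ref{lem:swindle} give $[A]=0$, and Proposition~\ref{prop:bd} gives the theorem.
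\end{proof}

\subsection{Simple Quotients}
The half-line algebra $A_{\leq\ell}$ need not be a tensor factor of $A$, or even semisimple. We show that any simple quotient of it is an invertible net.

\begin{proof}[Proof of Lemma~\ref{lem:quotient}]
Let $M=A\otimes B$ satisfy \eqref{eq:local}. Then $M_{\leq0}\subset A_{\leq\ell}\otimes B_{\leq\ell}\subset M_{\leq\ell}$. By Lemma~\ref{lem:csa}(a),
\[
A_{\leq\ell}\otimes B_{\leq\ell}=M_{\leq0}\otimes T
\]
for a finite-dimensional algebra $T$. Let $A'$ and $B'$ be quotients of $A_{\leq\ell}$ and $B_{\leq\ell}$ by maximal two-sided ideals. The same lemma gives
\[
A'\otimes B'=M_{\leq0}\otimes T'
\]
for a nonzero quotient $T'$ of $T$. The centers of $A'$ and $B'$ are fields contained in the center of $T'$, so both equal $\FF$. Thus $A'\otimes B'$ is central simple, and $T'$ is a matrix algebra.

Regard $N=M_{\leq0}\otimes T'$ as a spin chain, with $T'$ at the site $1$ and trivial sites beyond it. The quotient map is the identity on $M_{\leq0}$, so $A_{\leq0}\subset A'$ and $B_{\leq0}\subset B'$. Hence $N=A'\otimes B'$ satisfies \eqref{eq:local} at all $x\leq-\ell$. Only finitely many other sites are nontrivial, so $B'$ is an invertible net. It has the cut $B'\otimes\FF$, and therefore $[B']=0$.

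It remains to cut $A\otimes B'\subset M\otimes N$. This net contains $A_{\leq0}\otimes B_{\leq0}$, with the second factor inside $N$. By \eqref{eq:local} it therefore contains a copy $P=\bigotimes_{x\leq-\ell}P_x$ of $M_{\leq-\ell}$, where $P_x$ is supported in $x^{+\ell}$ and $P\supset A_{\leq-\ell}\otimes B_{\leq-\ell}$. Every element of $A\otimes B'$ commutes with all but finitely many $P_x$. The centralizer theorem for matrix algebras then gives $A\otimes B'=P\otimes R$, with $R$ the commutant of $P$.

Inside $M$, the algebra $R$ commutes with $A_{\leq-\ell}$ and with $B$. Inside $N$, it commutes with $B_{\leq-\ell}$ and with $A'\supset A_{\leq0}$. So it commutes with $M_x\otimes N_x$ for all $x\leq-2\ell$. Thus $P\otimes R$ is a cut, and $[A]=[A\otimes B']=0$.
\end{proof}

\subsection{The Scheme of Cuts}
For perfect fields the preceding lemma is all that we need. In general the simple quotients can have inseparable centers, and we find a rational cut by geometry.

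\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
A linear functional $\lambda$ on $B$ defines a \emph{slice map} $\id\otimes\lambda\colon M\to A\subset M$, and similarly for functionals on $A$. A subalgebra $P\subset M$ is stable under all slice maps exactly when $P=(P\cap A)\otimes(P\cap B)$. We then call $P$ \emph{split}.

Let $\bar A=L\otimes R$ and $\bar B=L'\otimes R'$ be cuts with a common bound $n$, and put $I=[-n,n]$, $P=LL'$ and $P^c=RR'$. By Lemma~\ref{lem:csa}(a),
\[
P=\bar M_{<-n}\otimes T,\qquad P^c=T^c\otimes\bar M_{>n},\qquad \bar M_I=T\otimes T^c,
\]
where $T$ is a matrix algebra, say of degree $r$.

Let $X$ be the $\FF$-scheme whose points over a commutative $\FF$-algebra $S$ are the $S$-algebra maps $\varphi\colon\Mat_r(S)\to M_I\otimes S$ such that $M_{<-n}\otimes\operatorname{im}\varphi$ is stable under the $S$-linear extensions of all slice maps. The image of $\varphi$ is a direct summand, so this is a closed condition on the affine scheme of algebra maps. Thus $X$ has finite type. It has a geometric point $\varphi_0$ with image $T$.

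\emph{Step 1: a rational point gives a cut.} Such a point gives a split tensor factor $P_1=L_1\otimes L_1'$ of $M$, with $L_1\subset A$, $L_1'\subset B$ and $M_{<-n}\subset P_1\subset M_{\leq n}$. Since $L_1$ is a tensor factor of $M$, Lemma~\ref{lem:csa}(a) gives $A=L_1\otimes R_1$. The algebra $R_1$ commutes with $L_1$ and $B$, hence with $M_{<-n}$. So this is a cut.

\emph{Step 2: $X$ is smooth at $\varphi_0$.} Let $H$ be the smooth connected group $\bar A_I^\times\times\bar B_I^\times\times\mathrm{GL}_r$. The first two factors act on algebra maps by conjugation on the target, and the third by conjugation on the source. This preserves splitness, so there is an orbit map $H\to\bar X$ through $\varphi_0$. We claim that its differential is onto. The dimension of the orbit is then at least that of the tangent space, which proves smoothness.

Derivations of a matrix algebra into a bimodule are inner. So a tangent vector has the form $\Ad(1+\epsilon c)\varphi_0$ with $c\in\bar M_I$. Stability under a slice map $E$ says that
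\[
E[c,x]-[c,Ex]\in P\qquad\text{for all }x\in P .
\]
Take $E=\id\otimes\lambda$ with $\lambda(1)=1$, and put $a=Ec\in\bar A$. For $x\in L$ the condition reads $[a-c,x]\in P$. Likewise there is $b\in\bar B$ with $[b-c,L']\subset P$. Hence $[c-a-b,P]\subset P$. Expanding in a basis of $P^c$ that contains $1$, and using that $P$ is central, we get $c-a-b\in P+P^c$.

Write $V^\circ$ for the quotient of an algebra $V$ by the scalars. In $\bar M/(P+P^c)=P^\circ\otimes(P^c)^\circ$ we have $c=a+b$, where
\[
a\in L^\circ\otimes R^\circ,\qquad b\in L'^\circ\otimes R'^\circ,\qquad c\in T^\circ\otimes(T^c)^\circ .
\]
As $R^\circ\cap R'^\circ=0$, some linear endomorphism $\pi$ of $(P^c)^\circ$ fixes $R^\circ$ and kills $R'^\circ$. Then $a=(\id\otimes\pi)c$ lies in $T^\circ\otimes(P^c)^\circ$. Symmetrically it lies in $P^\circ\otimes(T^c)^\circ$. So $a$ is represented by an element $a_1\in(L\cap T)(R\cap T^c)\subset\bar A_I$. In the same way $b$ is represented by some $b_1\in\bar B_I$. Now $c-a_1-b_1\in T+T^c$. The summand in $T^c$ does not move $\varphi_0$, and the summand in $T$ comes from the Lie algebra of $\mathrm{GL}_r$. This proves the claim.

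The smooth locus of $X$ is therefore nonempty. A nonempty smooth scheme over a separably closed field has a rational point \cite[Tag 056U]{Stacks}, and Step 1 finishes the proof.
\end{proof}

\section{The Teichm\"uller Class}\label{sec:teich}

Let $\FF$ again be arbitrary. This section proves the following.

\begin{theorem}\label{thm:te}
There is an injective homomorphism $\Te\colon\Br_1(\FF)\to H^3(\FF,\Gm)$.
\end{theorem}

We use the obstruction cocycle of Eilenberg and MacLane in the following form.

\begin{lemma}[\cite{EM1}]\label{lem:EM}
Let $G$ be a group and $P$ a ring with center $Z$. Suppose given automorphisms $\theta_g$ and units $a_{g,h}$ of $P$ with $\theta_g\theta_h=\Ad(a_{g,h})\theta_{gh}$. Then $G$ acts on $Z$, and
\begin{equation}\label{eq:EM}
a_{g,h}\,a_{gh,k}=\omega(g,h,k)\,\theta_g(a_{h,k})\,a_{g,hk}
\end{equation}
defines a $3$-cocycle $\omega$ with values in $Z^\times$. Multiplying $a$ by a central $2$-cochain multiplies $\omega$ by the inverse of its coboundary. For units $v_g$, replacing $\theta_g$ by $\Ad(v_g)\theta_g$ and $a_{g,h}$ by $v_g\theta_g(v_h)a_{g,h}v_{gh}^{-1}$ leaves $\omega$ unchanged.
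\end{lemma}

\subsection{Construction of the Class}
By Theorem~\ref{thm:closed} and Proposition~\ref{prop:bd}, each class in $\Br_1(\FF)$ has a representative $A$ such that $A^s=A\otimes\FF^s$ is locally isomorphic to a spin chain $N$. We identify $A^s$ with $N$. The group $\Gamma$ acts on it by semilinear automorphisms of finite spread.

\begin{construction}\label{constr:te}
Choose a cut $A^s=L\otimes R$. For $j\ll0$, the algebra $L$ is $N_{\leq j}$ tensored with a finite-dimensional algebra. So $L$ is generated by some $A^s_{<-n}$ and finitely many elements, and the same holds for $R$ on the other side. In particular the cut is defined over a finite Galois extension of $\FF$.

The homomorphism $\ind\colon\Gamma\to\QQ_{>0}$ is thus trivial on an open subgroup, and hence trivial. By Lemma~\ref{lem:index}(b) there are units $u_g\in A^s$, locally constant in $g$, such that $\theta_g=\Ad(u_g)\circ g$ preserves $L$ and hence $R$. We have
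\[
\theta_g\theta_h=\Ad(c_{g,h})\theta_{gh},\qquad c_{g,h}=u_g\,g(u_h)\,u_{gh}^{-1},
\]
and direct substitution gives
\begin{equation}\label{eq:c}
c_{g,h}\,c_{gh,k}=\theta_g(c_{h,k})\,c_{g,hk}.
\end{equation}
By Lemma~\ref{lem:csa}(b), $c_{g,h}=a_{g,h}b_{g,h}$ for units $a_{g,h}\in L$ and $b_{g,h}\in R$, which we choose locally constant. Lemma~\ref{lem:EM}, applied to $L$, gives a continuous cocycle $\omega$ with values in $(\FF^s)^\times$. We put $\Te(A)=[\omega]\in H^3(\FF,\Gm)$.
\end{construction}

\begin{lemma}\label{lem:welldefined}
Construction~\ref{constr:te} defines a homomorphism on $\Br_1(\FF)$.
\end{lemma}

\begin{proof}
The restrictions $\theta_g|_L$ determine $a_{g,h}$ up to scalars. Another choice of $u_g$ changes $\theta_g|_L$ by an inner automorphism of $L$, by Lemma~\ref{lem:csa}(b). So by Lemma~\ref{lem:EM} the class depends at most on the cut.

Any two cuts lie in a third, so it suffices to compare $L$ with a larger cut $L\otimes D$. Here $D\subset R$ is a matrix algebra over $\FF^s$; fix matrix units $e_{ij}$ for it. For large $b$, the $e_{ij}$ and all $\theta_g(e_{ij})$ lie in $R\cap N_{\leq b}$, which is finite-dimensional and central simple. By Skolem--Noether we can multiply each $u_g$ by a unit of $R$, locally constant in $g$, so that $\theta_g$ fixes every $e_{ij}$. This does not change $\theta_g|_L$. The same $\theta_g$ and $a_{g,h}$ now serve for the cut $L\otimes D$, so the two classes agree.

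The construction is invariant under local isomorphisms over $\FF$. It is additive, because we can tensor cuts and all other choices. It gives zero on a spin chain, where we can take $u_g=1$.
\end{proof}

\subsection{Vanishing Classes Give Rational Cuts}

\begin{proof}[Proof of Theorem~\ref{thm:te}]
It remains to show that $\Te(A)=0$ implies $[A]=0$. Rescale $a_{g,h}$, and rescale $b_{g,h}$ inversely, so that $\omega=1$. By \eqref{eq:c}, the elements $b_{g,h}$ then satisfy \eqref{eq:EM} with $\omega=1$ as well. Choose a finite Galois extension $K$, with group $G$, such that the cut and all $u_g,a_{g,h},b_{g,h}$ are defined over $K$ and depend only on the images of $g,h$ in $G$. We now work over $K$.

Add two copies $E,E'$ of $\Mat_{|G|}(K)$ at the origin, with matrix units $e_{g,h}$ and $e'_{g,h}$. Let $g$ and $\theta_g$ act on them entrywise. Define units
\[
v_g=\sum_{k\in G}a_{g,k}^{-1}\otimes e_{gk,k}\in L\otimes E,\qquad
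v'_g=\sum_{k\in G}b_{g,k}^{-1}\otimes e'_{gk,k}\in R\otimes E'.
\]
By \eqref{eq:EM},
\[
v_g\,\theta_g(v_h)=\sum_k\bigl(\theta_g(a_{h,k})a_{g,hk}\bigr)^{-1}\otimes e_{ghk,k}=v_{gh}\,a_{g,h}^{-1},
\]
and likewise for $v'$. Hence $w_g=v_gv'_gu_g$ satisfies
\[
w_g\,g(w_h)=v_gv_g'\,\theta_g(v_hv_h')\,c_{g,h}\,u_{gh}=w_{gh}.
\]
All $w_g$ are units of $C\otimes K$, where $C=A_I\otimes\Mat_{|G|^2}(\FF)$ for a large finite interval $I$.

Hilbert's Theorem 90 holds for any finite-dimensional algebra: $H^1(G,(C\otimes K)^\times)$ is trivial \cite[Chapter X, \S1, Exercise 2]{Serre}. Indeed, a cocycle defines a $C$-module that becomes free of rank one over $K$, and such a module is free by the Noether--Deuring theorem. So $w_g=z^{-1}g(z)$ for a unit $z\in C\otimes K$.

The automorphism $\Ad(w_g)\circ g=\Ad(v_gv_g')\theta_g$ preserves $L\otimes E$ and $R\otimes E'$. It equals $\Ad(z)^{-1}\circ g\circ\Ad(z)$. Therefore $z(L\otimes E)z^{-1}$ and $z(R\otimes E')z^{-1}$ are stable under $G$. By Galois descent they come from a cut of $A\otimes\Mat_{|G|^2}(\FF)$, and Lemma~\ref{lem:swindle} gives $[A]=0$.
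\end{proof}

\begin{remark}
The Teichm\"uller cocycle of a finite-dimensional algebra always becomes a coboundary in a larger Galois extension \cite{EM2}. The class above can survive because $L$ is infinite-dimensional.
\end{remark}

\section{QCA from Galois Cohomology}\label{sec:construction}

In this section we prove Theorem~\ref{thm:higher}, and with it Theorem~\ref{thm:main}.

\subsection{The Construction}
Let $m=d-1\geq1$, and let $K/\FF$ be a finite Galois extension with group $G$. Let $C^j$ be the group of functions $G^{j+1}\to K^\times$, with the usual homogeneous differential $\delta$ and the action
\[
(g\phi)(x_0,\dots,x_j)=g\bigl(\phi(g^{-1}x_0,\dots,g^{-1}x_j)\bigr).
\]
The invariant cochains compute $H^*(G,K^\times)$.

Let $N$ be the spin system over $K$ with $\End_K(K^G)$ at each site of $\ZZ^m$. Let $\rho$ be the on-site semilinear action $\rho_g(\lambda e_{x,y})=g(\lambda)e_{gx,gy}$. We view a function of the basis labels $x_i\in G$ at finitely many sites as a diagonal element of $N$.

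Triangulate $\RR^m$ by cutting each unit cube into $m!$ simplices in the standard way, and order vertices lexicographically. For $\phi\in C^j$ and a locally finite $j$-chain $c=\sum c_\sigma\sigma$, define the QCA
\[
\langle\phi,c\rangle=\Ad\prod_\sigma\phi(x_\sigma)^{c_\sigma},
\]
where $x_\sigma$ lists the labels at the vertices of $\sigma$. This makes sense because each element of $N$ commutes with almost all factors. These QCA are circuits of spread at most $1$. They commute with one another and satisfy
\[
\langle\delta\phi,c\rangle=\langle\phi,\partial c\rangle,\qquad
\rho_g\langle\phi,c\rangle\rho_g^{-1}=\langle g\phi,c\rangle .
\]

\begin{construction}
Let $\nu\in C^{m+2}$ be an invariant cocycle. Fixing its first arguments gives cochains
\[
\eta=\nu(1,\cdot)\in C^{m+1},\quad \phi_g=\nu(1,g,\cdot)\in C^m,\quad f_{g,h}=\nu(1,g,gh,\cdot)\in C^{m-1}.
\]
The equation $\delta\nu=1$ implies
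\begin{equation}\label{eq:descent}
\eta/g\eta=\delta\phi_g,\qquad \phi_g\cdot g\phi_h\cdot\phi_{gh}^{-1}=\delta f_{g,h}.
\end{equation}
Let $Z$ be the fundamental cycle of $\RR^m$. By \eqref{eq:descent},
\[
\gamma^\nu_g=\langle\phi_g,Z\rangle\,\rho_g
\]
is a semilinear action of $G$ on $N$. Let $A_\nu$ be its algebra of fixed points, with $(A_\nu)_I=A_\nu\cap N_I$.
\end{construction}

A $G$-stable subspace of $N$ is spanned by its fixed points. Applying this to $\sum_g\gamma^\nu_g(N_I)\subset N_{I^{+1}}$ shows that $A_\nu\otimes K\cong N$ as nets. The net $A_1$ is a spin system over $\FF$, because the fixed points of $\rho$ in $\End_K(K^G)$ are the endomorphisms of the $\FF$-space of fixed vectors.

\begin{prop}\label{prop:cycle}
The net $A_\nu$ is invertible, and $\nu\mapsto[A_\nu]$ induces a homomorphism $H^{m+2}(\FF,\Gm)\to\Br_m(\FF)$.
\end{prop}

\begin{proof}
Place two copies of $N$ on the two faces of $\RR^m\times[0,1]$. Let $Y$ be the fundamental chain of this prism, triangulated in the standard way and oriented so that $\partial Y=Z_0-Z_1$. Put $W=\langle\eta,Y\rangle$. By \eqref{eq:descent},
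\[
W(\rho_g\otimes\rho_g)W^{-1}=\langle\phi_g,Z_0\rangle\langle\phi_g,Z_1\rangle^{-1}(\rho_g\otimes\rho_g).
\]
Since $W$ commutes with diagonal circuits, it conjugates $\gamma^{\nu'}\otimes\gamma^\nu$ to $\gamma^{\nu\nu'}\otimes\rho$ for every $\nu'$. Passing to fixed points gives
\[
A_{\nu'}\otimes A_\nu\cong A_{\nu\nu'}\otimes A_1 .
\]
Taking $\nu'=\nu^{-1}$ proves invertibility, and the general case proves additivity.

Suppose that $\nu=\delta\mu$ with $\mu$ invariant, and put $\xi=\mu(1,\cdot)\in C^m$. Then $\phi_g=(g\xi/\xi)\cdot\delta(\mu(1,g,\cdot))$. So $\langle\xi,Z\rangle$ conjugates $\gamma^\nu$ to $\rho$, and $[A_\nu]=0$.

Finally, let $K'\supset K$ be a larger Galois extension with group $G'$, and let $\tilde\nu$ be the inflation of $\nu$. Repeat the first computation over $K'$, with labels in $G'$ on the bottom face and labels in $G$ on the top face, evaluating $\eta$ on their images in $G$. It shows that $A_{\tilde\nu^{-1}}\otimes A_\nu$ is locally isomorphic to a spin system. Hence $[A_{\tilde\nu}]=[A_\nu]$.
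\end{proof}

We define $\cl_d[\nu]=\bd^{-1}[A_\nu]$. This class vanishes over $K$. It is represented by the pump of $A_\nu$ inside $A_1\otimes A_1$. Over $K$, that pump is a vertical shift by one step, conjugated by $W^{\pm1}$ in every layer. So it is translation-invariant and has spread at most $2$.

\subsection{The Plane}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=1$. We compute $\Te(A_\nu)$. The Galois action on $A_\nu\otimes K=N$ is $\gamma^\nu$. Use the cut $L=N_{\leq0}$ and $u_g=\phi_g(x_0,x_1)^{-1}$. On $L$ we have $\theta_g=\Ad\bigl(\prod_{i<0}\phi_g(x_i,x_{i+1})\bigr)\rho_g$. By \eqref{eq:descent}, the product of the $\delta f_{g,h}$ telescopes, and we may take $a_{g,h}=f_{g,h}(x_0)$. The equation $\delta\nu=1$ at $(1,g,gh,ghk,x_0)$ reads
\[
a_{g,h}\,a_{gh,k}=\nu(1,g,gh,ghk)\,\theta_g(a_{h,k})\,a_{g,hk}.
\]
So $\Te(A_\nu)=[\nu]$, and $\Te$ is surjective. By Theorem~\ref{thm:te} and Proposition~\ref{prop:bd}, the map $\Te\circ\bd$ is an isomorphism, and $\cl_2$ is its inverse.
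\end{proof}

\subsection{Dimension Three}
The remaining assertion of Theorem~\ref{thm:higher} is the following. Its proof uses the planar classification to truncate a hypothetical trivialization.

\begin{prop}
Let $m=2$. If $[A_\nu]=0$, then $[\nu]=0$ in $H^4(\FF,\Gm)$.
\end{prop}

\begin{proof}
We have $A_\nu\otimes M'\cong M''$ for some spin systems. A spin system supported on a half-plane is absorbed by the tensor product of its translates, as in Lemma~\ref{lem:swindle}. So any two spin systems on $\ZZ^2$ become locally isomorphic after tensoring with a common third one, and we may assume $M''=A_1\otimes M'$. Extending scalars gives a QCA $\beta$ of $N\otimes M'$ over $K$ with
\[
\beta\rho_g\beta^{-1}=\langle\phi_g,Z\rangle\,\rho_g .
\]
Here and below, $\rho_g$ acts entrywise on added matrix algebras.

We will enlarge $K$ twice. The labels $x_i$ stay in the original group, on which the new $G$ acts through its quotient, and cochains are evaluated on images. It suffices to show that $\nu$ becomes a coboundary in the end.

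\emph{Step 1: reduction to a strip.} As in Construction~\ref{constr:te}, the boundary net of $\beta$ stably has a cut over a finite extension. After enlarging $K$ and $M'$, we may therefore assume that $\beta$ is a circuit. Let $\beta^+$ consist of its gates in the rows $\geq2$. Let $Z^+$ be the part of $Z$ in the closed upper half-plane, and put
\[
\Theta_g=(\beta^+)^{-1}\langle\phi_g,Z^+\rangle\,\rho_g\,\beta^+ .
\]
This equals $\rho_g$ below row $0$ and also far above it. We restrict it to a strip that starts at row $0$, and regard the strip as a spin chain. Write $x_i$ for the labels in row $0$. By \eqref{eq:descent},
\begin{equation}\label{eq:strip}
\Theta_g\Theta_h=\Ad\Bigl(\prod_{i\in\ZZ}f_{g,h}(x_i,x_{i+1})\Bigr)\Theta_{gh}.
\end{equation}
Moreover $\Theta_g=\langle\phi_g,Z^{01}\rangle\,\kappa_g\,\rho_g$, where $Z^{01}$ is the part of $Z$ between rows $0$ and $1$, and $\kappa_g$ is a QCA of the strip with row $0$ removed.

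\emph{Step 2: reduction to a half-line.} Diagonal circuits have index $1$, since deleting finitely many gates makes them preserve a cut. The same holds for $\rho_g$. By \eqref{eq:strip}, $g\mapsto\ind(\kappa_g)$ is a homomorphism from a finite group to $\QQ_{>0}$, so it is trivial. By Lemma~\ref{lem:index}(b), after enlarging $K$ each $\kappa_g$ is, up to an inner automorphism, a product of a QCA on the left half and a QCA on the right half. Keep only the right factor, and only the gates of $\langle\phi_g,Z^{01}\rangle$ in the columns $\geq0$. This gives semilinear automorphisms $\theta_g$ that agree with $\Theta_g$ far to the right and with $\rho_g$ far to the left. They act as $\rho_g$ on the algebra $\mathcal D$ of functions of the labels $x_i$.

A QCA that is the identity outside a finite set is inner. So \eqref{eq:strip} gives
\[
\theta_g\theta_h=\Ad(a_{g,h})\,F_{g,h}\,\theta_{gh},\qquad F_{g,h}=\Ad\prod_{i\geq0}f_{g,h}(x_i,x_{i+1}),
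\]
for units $a_{g,h}$. These units lie in the commutant $P$ of $\mathcal D$, and each $F_{g,h}$ acts trivially on $P$.

\emph{Step 3: the cocycle.} Put $e_{g,h,k}=\nu(1,g,gh,ghk,\cdot)\in C^0$. The equation $\delta\nu=1$ gives
\[
\frac{gf_{h,k}\cdot f_{g,hk}}{f_{g,h}\cdot f_{gh,k}}(x,y)=\frac{e_{g,h,k}(x)}{e_{g,h,k}(y)} .
\]
Expand $\theta_g\theta_h\theta_k$ in the two possible ways, and telescope this identity over $i\geq0$. We obtain scalars $\lambda(g,h,k)\in K^\times$ with
\[
a_{g,h}\,a_{gh,k}=\lambda(g,h,k)\,e_{g,h,k}(x_0)\,\theta_g(a_{h,k})\,a_{g,hk}.
\]
On $P$ we have $\theta_g\theta_h=\Ad(a_{g,h})\theta_{gh}$. By Lemma~\ref{lem:EM}, the product $\lambda e$ is a $3$-cocycle with values in the $G$-module $C^0$. Using $\delta\nu=1$ once more, the coboundary of $e$ is the scalar $4$-cocycle $\nu(1,g,gh,ghk,ghkl)$. Hence $\nu$ is the coboundary of $\lambda^{-1}$.
\end{proof}

\subsection{Examples}

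\begin{proof}[Proof of Corollary~\ref{cor:fields}]
The group $H^3(\FF,\Gm)$ vanishes for finite, local and global fields \cite[Chapters VII and VIII]{NSW}. For real closed fields it vanishes by periodicity and Hilbert's Theorem 90.

For $\FF=\CC((t_1))((t_2))((t_3))$ we have $\Gamma\cong\widehat\ZZ^3$. This group fixes $\mu_\infty$, and $(\FF^s)^\times/\mu_\infty$ is uniquely divisible. So $H^3(\FF,\Gm)\cong H^3(\widehat\ZZ^3,\QQ/\ZZ)\cong\QQ/\ZZ$. The last assertion follows from Example~\ref{ex:symbol}.
\end{proof}

\begin{example}[A planar QCA of order $n$]\label{ex:symbol}
Let $\FF=\CC(t_1,t_2,t_3)$, and let $K$ be obtained by adjoining $n$-th roots of the $t_i$, so that $G=(\ZZ/n)^3$. For a primitive $n$-th root of unity $\zeta$, take
\[
\nu(1,g,gh,ghk)=\zeta^{\,g_1h_2k_3}.
\]
This class has order $n$, because it still has order $n$ over $\CC((t_1))((t_2))((t_3))$. The pump of $A_\nu$ is a translation-invariant planar QCA over $\FF$, with $\Mat_{n^6}(\FF)$ at each site. It is stably a circuit over $K$. Over $\FF$, its $j$-th power is stably a circuit exactly when $n$ divides $j$.
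\end{example}

\begin{example}[Real QCA]
We have $H^3(\RR,\Gm)=0$ and $H^4(\RR,\Gm)=\ZZ/2$. So every real planar QCA is stably a real circuit. In dimension three there is a real QCA that is stably a circuit over $\CC$ but not over $\RR$.
\end{example}

\begin{thebibliography}{BDDC25}

\bibitem[BDDC25]{BDDC}
A.~Bols, W.~De~Roeck, M.~De~Wilde and B.~de~O.~Carvalho, \emph{Classification of locality preserving symmetries on spin chains}, arXiv:2503.15088.

\bibitem[CGLW13]{CGLW}
X.~Chen, Z.-C.~Gu, Z.-X.~Liu and X.-G.~Wen, \emph{Symmetry protected topological orders and the group cohomology of their symmetry group}, Phys. Rev. B \textbf{87} (2013), 155114.

\bibitem[DS24]{DS}
T.~D.~D\'ecoppet and S.~Sanford, \emph{Compact semisimple tensor 2-categories are Morita connected}, arXiv:2412.15019.

\bibitem[EM47]{EM1}
S.~Eilenberg and S.~MacLane, \emph{Cohomology theory in abstract groups. II. Group extensions with a non-abelian kernel}, Ann. of Math. \textbf{48} (1947), 326--341.

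\bibitem[EM48]{EM2}
S.~Eilenberg and S.~MacLane, \emph{Cohomology and Galois theory. I. Normality of algebras and Teichm\"uller's cocycle}, Trans. Amer. Math. Soc. \textbf{64} (1948), 1--20.

\bibitem[EN14]{EN}
D.~V.~Else and C.~Nayak, \emph{Classifying symmetry-protected topological phases through the anomalous action of the symmetry on the edge}, Phys. Rev. B \textbf{90} (2014), 235137.

\bibitem[FH20]{FH}
M.~Freedman and M.~B.~Hastings, \emph{Classification of quantum cellular automata}, Comm. Math. Phys. \textbf{376} (2020), 1171--1222.

\bibitem[GNVW12]{GNVW}
D.~Gross, V.~Nesme, H.~Vogts and R.~F.~Werner, \emph{Index theory of one dimensional quantum walks and cellular automata}, Comm. Math. Phys. \textbf{310} (2012), 419--454.

\bibitem[Haa23]{Haah}
J.~Haah, \emph{Invertible subalgebras}, Comm. Math. Phys. \textbf{403} (2023), 661--698.

\bibitem[JY26a]{JY1}
M.~Ji and B.~Yang, \emph{Quantum cellular automata: the group, the space, and the spectrum}, arXiv:2602.16572.

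\bibitem[JY26b]{JY2}
M.~Ji and B.~Yang, \emph{$K$-theoretic obstructions to linearizing QCA representations}, arXiv:2606.19657.

\bibitem[KLH26]{KLH}
J.~Kwan, D.~M.~Long and J.~Haah, \emph{Fermionic quantum cellular automata in 2d are trivial}, arXiv:2609.09317.

\bibitem[KS25]{KS}
K.~Kawagoe and W.~Shirley, \emph{Anomaly diagnosis via symmetry restriction in two-dimensional lattice systems}, arXiv:2507.07430.

\bibitem[KX25]{KX}
A.~Kapustin and S.~Xu, \emph{Higher symmetries and anomalies in quantum lattice systems}, arXiv:2505.04719.

\bibitem[Lud26]{Lud}
M.~Ludewig, \emph{Quantum cellular automata are a coarse homology theory}, arXiv:2603.10501.

\bibitem[NSW08]{NSW}
J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.

\bibitem[PR89]{PR}
J.~A.~Packer and I.~Raeburn, \emph{Twisted crossed products of $C^*$-algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{106} (1989), 293--311.

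\bibitem[SaSn24]{SaSn}
S.~Sanford and N.~Snyder, \emph{Invertible fusion categories}, arXiv:2407.02597.

\bibitem[Ser79]{Serre}
J.-P.~Serre, \emph{Local Fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[SeSh26]{SeSh}
S.~Seifnashri and W.~Shirley, \emph{Disentangling anomaly-free symmetries of quantum spin chains}, Phys. Rev. Lett. \textbf{136} (2026), 216603.

\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Tei40]{Teich}
O.~Teichm\"uller, \emph{\"Uber die sogenannte nichtkommutative Galoissche Theorie und die Relation $\xi_{\lambda,\mu,\nu}\xi_{\lambda,\mu\nu,\pi}\xi^\lambda_{\mu,\nu,\pi}=\xi_{\lambda,\mu,\nu\pi}\xi_{\lambda\mu,\nu,\pi}$}, Deutsche Math. \textbf{5} (1940), 138--149.

\end{thebibliography}

\end{document}
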